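# Network games by the chain rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Lavore, Hedges and Sobociński showed that every monoid network game determines a symmetric monoidal functor from open graphs to open games. Their proof checks the defining equations of open graphs, one by one, as equalities of games. We give a proof with a single calculation on games. The wiring of an open graph computes a quadratic polynomial, and the chain rule shows that its game is the gradient of that polynomial. The equations then reduce to laws of arithmetic. The explicit description of the game played on an open graph follows without a further induction.

## 1 Introduction

A compositional semantics for a syntax with equations must give the same meaning to terms that the equations identify. One can check this by computing the meaning of both sides of every equation. It is less work to find a quantity that the equations visibly preserve and that determines the meaning.

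We do this for network games, where players sit at the vertices of a graph and respond to their neighbours. The main theorem of Di Lavore, Hedges and Sobociński [5] is that each *monoid network game* $\mathcal N$ defines a symmetric monoidal functor

$$F_{\mathcal N}\colon \mathbf{Graph}\to\mathbf{Game} \tag{1}$$

from open graphs to open games. Under (1), each wire becomes two wires, one running forwards and one backwards. The proof in [5], which is the only one we know, works through the equations of $\mathbf{Graph}$ as equalities between these two-way diagrams.

Our observation is that the backward direction is the derivative of the forward one. Read a diagram from left to right as an arithmetic circuit, in which joining two wires into an edge multiplies their values. A closed graph then computes $\sum v_iv_j$, summed over its edges. The derivative with respect to $v_i$ is the sum over the neighbours of $i$, which is exactly what player $i$ needs to know.

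Technically, we need two facts. Both sides of each equation compute the same polynomials (Lemma 6), and these polynomials determine the game (Lemma 9). The first is school arithmetic and the second is the chain rule. Together they give the main theorem (Theorem 10), and no equation is ever evaluated in $\mathbf{Game}$.

The other two theorems of [5] also become short. The formula for the game on an open graph is obtained there from a normal form and an induction with block matrices. Here it is read off Lemma 9 (Theorem 12). The normal form itself (Theorem 8) is not needed for either result, but we include a brief proof.

The ingredients have a history. Our polynomials encode the matrices and adjacency matrices of [3, 5], and Lemma 9 is the vertex-free case of the formula in [5]. There that formula comes after functoriality, whereas we prove it first, on terms. The functoriality of backpropagation is the subject of [6]. Reverse derivatives of polynomials over a semiring, which exchange copying and adding, are treated in [4, 11]. Closest to our construction are [2, 9], where a smooth map carries an energy that accumulates under composition and is then differentiated. Capucci [1] compares feedback in open games with backpropagation, and [10] gives a diagrammatic calculus for real quadratic functions. Our contribution is to recognise (1) as a gradient construction, valid over any commutative monoid, and to use this to prove that it exists.

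**Structure of the paper.** We recall network games in §2 and open games in §3. In §4 we attach polynomials to open graphs. The main theorem is proved in §5, and §6 gives examples. Appendix A proves the normal form.

## 2 Network games

**Definition 1** ([5]). A *monoid network game* $\mathcal N=(X,M,f,g)$ consists of a set $X$ of choices, a commutative monoid $(M,+,0)$, and functions $f\colon X\to M$ and $g\colon X\times M\to\mathbb R$.

Take a multigraph on the vertices $1,\dots,k$, with $e_{ij}$ edges between $i$ and $j$, each loop counting twice in $e_{ii}$. The payoff of player $i$ at the profile $\sigma\in X^k$ is

$$u_i(\sigma)=g\Big(\sigma_i,\ \sum_j e_{ij}f(\sigma_j)\Big).$$

Write $\sigma[i\mapsto s]$ for $\sigma$ with its $i$th entry replaced by $s$. A profile $\sigma'$ is a *best response* to $\sigma$ if each $\sigma'_i$ maximises $s\mapsto u_i(\sigma[i\mapsto s])$. The Nash equilibria are the profiles that are best responses to themselves.

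**Example 2** (Majority game). Take $X=\{Y,N\}$ and $M=\mathbb N^2$, with $f(Y)=(1,0)$ and $f(N)=(0,1)$. Let $g(s,t)$ be $1$ if the tally $t$ gives $s$ at least half of the votes, and $0$ otherwise.

All our linear and quadratic forms have coefficients in $\mathbb N$. A linear form can be evaluated in $M$, and evaluation respects sums and substitution because $M$ is a commutative monoid. Quadratic forms are always differentiated before they are evaluated, so $M$ needs no multiplication.

## 3 Open games

**Definition 3** ([7]). An *open game* $\mathcal G\colon (Y,S)\to(Z,R)$ between pairs of sets consists of:

1. a set $\Sigma$ of strategies;
2. a play function $\mathbf P\colon\Sigma\times Y\to Z$;
3. a coplay function $\mathbf C\colon\Sigma\times Y\times R\to S$;
4. a best response relation $\mathbf B(y,\kappa)\subseteq\Sigma\times\Sigma$ for each observation $y\in Y$ and continuation $\kappa\colon Z\to R$.

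Up to bijection of strategy sets, open games form a symmetric monoidal category $\mathbf{Game}$ [7]. We write composition from left to right. Both $\mathcal G;\mathcal H$ and $\mathcal G\otimes\mathcal H$ have strategy set $\Sigma_{\mathcal G}\times\Sigma_{\mathcal H}$. In a tensor, play and coplay act componentwise. In a composite, with strategies left implicit,

$$\mathbf P_{\mathcal G;\mathcal H}(y)=\mathbf P_{\mathcal H}(\mathbf P_{\mathcal G}(y)),\qquad \mathbf C_{\mathcal G;\mathcal H}(y,r)=\mathbf C_{\mathcal G}\big(y,\mathbf C_{\mathcal H}(\mathbf P_{\mathcal G}(y),r)\big). \tag{2}$$

For both operations, a pair of strategies is a best response when each component is a best response in its own context. These contexts are computed from the current strategies.

- In $\mathcal G;\mathcal H$ at $(y,\kappa)$, the game $\mathcal G$ has observation $y$ and continuation $z\mapsto \mathbf C_{\mathcal H}(z,\kappa(\mathbf P_{\mathcal H}(z)))$. The game $\mathcal H$ has context $(\mathbf P_{\mathcal G}(y),\kappa)$.
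- In a tensor, each factor has its own component of the observation. Its continuation is its own component of $\kappa$, with the other factor's move held fixed.

A *zero-player game* has one strategy, which is a best response to itself in every context. It is therefore determined by its play and coplay. Zero-player games include the identities and symmetries, and are closed under composition and tensor.

## 4 Open graphs

A *prop* is a symmetric strict monoidal category whose objects are the natural numbers, with addition as tensor. We write $1_n$ for the identity on $n$, abbreviate $1_1$ to $1$, and write $\mathsf{swap}\colon2\to2$ for the symmetry.

**Definition 4** ([5]). The prop $\mathbf{Graph}$ has generators

$$\mathsf{copy}\colon1\to2,\quad \mathsf{del}\colon1\to0,\quad \mathsf{add}\colon2\to1,\quad \mathsf{zero}\colon0\to1,\quad \mathsf{cup}\colon2\to0,\quad \mathsf{vert}\colon0\to1.$$

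Its equations are the commutative bialgebra laws (E1–E10) and the cup laws (E11–E13), written as terms in Table 1. The last column of the table is explained below.

| | Equation | The two sides compute |
|---|---|---|
| E1 | $(\mathsf{add}\otimes1);\mathsf{add}=(1\otimes\mathsf{add});\mathsf{add}$ | $(x+y)+z$ and $x+(y+z)$ |
| E2 | $(\mathsf{zero}\otimes1);\mathsf{add}=1$ | $0+x$ and $x$ |
| E3 | $\mathsf{swap};\mathsf{add}=\mathsf{add}$ | $y+x$ and $x+y$ |
| E4 | $\mathsf{copy};(\mathsf{copy}\otimes1)=\mathsf{copy};(1\otimes\mathsf{copy})$ | both $(x,x,x)$ |
| E5 | $\mathsf{copy};(\mathsf{del}\otimes1)=1$ | both $x$ |
| E6 | $\mathsf{copy};\mathsf{swap}=\mathsf{copy}$ | both $(x,x)$ |
| E7 | $\mathsf{add};\mathsf{copy}=(\mathsf{copy}\otimes\mathsf{copy});(1\otimes\mathsf{swap}\otimes1);(\mathsf{add}\otimes\mathsf{add})$ | both $(x+y,x+y)$ |
| E8 | $\mathsf{zero};\mathsf{copy}=\mathsf{zero}\otimes\mathsf{zero}$ | both $(0,0)$ |
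| E9 | $\mathsf{add};\mathsf{del}=\mathsf{del}\otimes\mathsf{del}$ | both $()$ |
| E10 | $\mathsf{zero};\mathsf{del}=1_0$ | both $()$ |
| E11 | $\mathsf{swap};\mathsf{cup}=\mathsf{cup}$ | $yx$ and $xy$ |
| E12 | $(\mathsf{add}\otimes1);\mathsf{cup}=(1_2\otimes\mathsf{copy});(1\otimes\mathsf{swap}\otimes1);(\mathsf{cup}\otimes\mathsf{cup})$ | $(x+y)z$ and $xz+yz$ |
| E13 | $(\mathsf{zero}\otimes1);\mathsf{cup}=\mathsf{del}$ | $0x$ and $0$ |

*Table 1. The equations of* $\mathbf{Graph}$.

A *wiring* is a term built with $;$ and $\otimes$ from $1_0$, $1$, $\mathsf{swap}$ and the generators other than $\mathsf{vert}$. Both sides of every equation are wirings. We run a wiring by feeding it variables. The bialgebra generators do what their names say, and each cup adds the product of its inputs to a running total.

**Definition 5.** A wiring $d\colon m\to n$ has *outputs* $\ell_d$, an $n$-tuple of linear forms in $x=(x_1,\dots,x_m)$, and a *total* $q_d$, a quadratic form in $x$.

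- The terms $\mathsf{copy},\mathsf{del},\mathsf{add},\mathsf{zero},1_0,1,\mathsf{swap}$ have total $0$. Their outputs are, respectively, $(x_1,x_1)$, $()$, $x_1+x_2$, $0$, $()$, $x_1$, $(x_2,x_1)$.
- The term $\mathsf{cup}$ has no outputs and total $x_1x_2$.
- In a tensor, the factors use disjoint variables. Outputs are concatenated and totals are added.
- In a composite,

$$\ell_{d;d'}(x)=\ell_{d'}(\ell_d(x)),\qquad q_{d;d'}(x)=q_d(x)+q_{d'}(\ell_d(x)). \tag{3}$$

**Lemma 6.** *The two sides of each equation of $\mathbf{Graph}$ have the same outputs and the same total.*

*Proof.* In E1–E10 the totals are $0$, and Table 1 lists the outputs on inputs $x,y,z$. In E11–E13 there are no outputs, and it lists the totals. In each row the two entries are equal as polynomials. ∎

The rest of this section is not needed for the main theorem.

**Lemma 7.** *Every arrow $\Gamma\colon m\to n$ of $\mathbf{Graph}$ factors as $(1_m\otimes\mathsf{vert}^{\otimes k});d$ for some $k$ and some wiring $d\colon m+k\to n$.*

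*Proof.* Wirings and $\mathsf{vert}$ have this shape. By interchange, the composite of two such arrows is $(1_m\otimes\mathsf{vert}^{\otimes(k+k')});(d\otimes1_{k'});d'$. For a tensor, naturality of the symmetry moves the vertices of the first factor past the inputs of the second. ∎

Name the inputs of $d$ by $x=(x_1,\dots,x_m)$ and $v=(v_1,\dots,v_k)$. There are matrices over $\mathbb N$ such that

$$\ell_d=B^Tx+D^Tv,\qquad q_d=x^TAx+x^TCv+v^TEv. \tag{4}$$

The forms determine $B,C,D$, and they determine $A$ and $E$ exactly up to the values of $A+A^T$ and $E+E^T$. These are the data $(k,[A],B,C,D,[E])$ by which [5] describes an open graph. In particular, a closed arrow $0\to0$ describes the multigraph with $(e_{ij})=E+E^T$. It has one edge for each monomial of $q_d$, counted with multiplicity.

Let $\mathbf Q$ be the prop whose arrows $m\to n$ are triples $(k,\ell,q)$ of the form (4), up to permuting the $v_i$. Composition and tensor are as in Definition 5, with the vertex variables of the two factors kept apart. By Lemma 6 there is a prop morphism $\theta\colon\mathbf{Graph}\to\mathbf Q$ that sends a wiring $d$ to $(0,\ell_d,q_d)$ and $\mathsf{vert}$ to $(1,v_1,0)$. We prove the following normal form theorem of [5] in Appendix A.

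**Theorem 8.** *The morphism $\theta$ is an isomorphism of props.*

## 5 Games on graphs via differentiation

Fix $\mathcal N=(X,M,f,g)$. We recall the assignment of [5], identifying $M^m\times M^n$ with $M^{m+n}$ as usual. The object $n$ goes to $(M^n,M^n)$. The generator $\mathsf{vert}$ goes to the game with strategy set $X$, play function $s\mapsto f(s)$, trivial coplay, and

$$(s,s')\in\mathbf B(*,\kappa)\iff s'\in\operatorname*{argmax}_{t\in X}\,g\big(t,\kappa(f(t))\big). \tag{5}$$

The other generators go to the zero-player games in Table 2, which also shows the identity and the symmetry of $\mathbf{Game}$. Composing and tensoring these gives every term $d$ a value $[\![d]\!]$ in $\mathbf{Game}$.

| $d$ | play | coplay | $H_d$ |
|---|---|---|---|
| $\mathsf{copy}$ | $(x_1,x_1)$ | $r_1+r_2$ | $r_1x_1+r_2x_1$ |
| $\mathsf{del}$ | $()$ | $0$ | $0$ |
| $\mathsf{add}$ | $x_1+x_2$ | $(r_1,r_1)$ | $r_1x_1+r_1x_2$ |
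| $\mathsf{zero}$ | $0$ | $()$ | $0$ |
| $\mathsf{cup}$ | $()$ | $(x_2,x_1)$ | $x_1x_2$ |
| $1$ | $x_1$ | $r_1$ | $r_1x_1$ |
| $\mathsf{swap}$ | $(x_2,x_1)$ | $(r_2,r_1)$ | $r_1x_2+r_2x_1$ |

*Table 2. The basic zero-player games and their polynomials.*

For a wiring $d\colon m\to n$ and new variables $r=(r_1,\dots,r_n)$, put

$$H_d(x,r)=q_d(x)+\sum_{j}r_j\,\ell_{d,j}(x).$$

Write $\nabla H_d=(\partial_1H_d,\dots,\partial_mH_d)$ for its gradient in the input variables. Since $H_d$ is a quadratic form, the entries of $\nabla H_d$ are linear forms and can be evaluated in $M$.

**Lemma 9.** *For every wiring $d$, the game $[\![d]\!]$ is the zero-player game with play $\ell_d$ and coplay $\nabla H_d$.*

*Proof.* We use induction on $d$. The case $1_0$ is trivial, and the other basic cases are in Table 2. For a tensor, $H_{d\otimes d'}=H_d+H_{d'}$ in disjoint variables, so outputs and gradient act componentwise, as play and coplay do.

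For a composite, the outputs in (3) compose like the play functions in (2). Moreover, (3) gives

$$H_{d;d'}(x,r)=q_d(x)+H_{d'}(\ell_d(x),r).$$

Put $s=(\nabla H_{d'})(\ell_d(x),r)$. By the chain rule,

$$\partial_iH_{d;d'}(x,r)=\partial_iq_d(x)+\sum_j s_j\,\partial_i\ell_{d,j}=(\partial_iH_d)(x,s).$$

This is an identity of linear forms over $\mathbb N$, so it holds in $M$. It is the rule for coplay in (2). ∎

**Theorem 10** (Main theorem of [5]). *For every monoid network game $\mathcal N$, the assignment above defines a strict symmetric monoidal functor $F_{\mathcal N}\colon\mathbf{Graph}\to\mathbf{Game}$.*

*Proof.* Since $\mathbf{Game}$ is symmetric monoidal, it suffices that the two sides of each equation have the same value. They are wirings with the same $\ell$ and $q$ by Lemma 6, so they have the same value by Lemma 9. ∎

We now compute $F_{\mathcal N}$. On closed graphs it returns the game we started from, as a special case of Theorem 12 below.

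**Corollary 11.** *Let $\Gamma\colon0\to0$ describe a multigraph with $k$ vertices. Then $F_{\mathcal N}(\Gamma)$ has strategy set $X^k$, and its best response relation is that of $\mathcal N$ played on this multigraph.*

**Theorem 12.** *Let $\Gamma=(1_m\otimes\mathsf{vert}^{\otimes k});d$, where $d$ is a wiring with the forms (4). Then $F_{\mathcal N}(\Gamma)$ has strategy set $X^k$, and, with $f$ applied entrywise,*

$$\mathbf P(\sigma,x)=B^Tx+D^Tf(\sigma),\qquad \mathbf C(\sigma,x,r)=(A+A^T)x+Cf(\sigma)+Br.$$

*Moreover, $(\sigma,\sigma')\in\mathbf B(x,\kappa)$ if and only if each $\sigma'_i$ maximises*

$$s\mapsto g\Big(s,\ \big(C^Tx+(E+E^T)v+D\,\kappa(B^Tx+D^Tv)\big)_i\Big),\quad\text{where } v=f(\sigma[i\mapsto s]).$$

*Proof.* By (4), $H_d=x^TAx+x^TCv+v^TEv+x^TBr+v^TDr$. Its gradient has the two blocks

$$\nabla_xH_d=(A+A^T)x+Cv+Br,\qquad \nabla_vH_d=C^Tx+(E+E^T)v+Dr.$$

The first factor of $\Gamma$ has strategy set $X^k$. It plays $(x,f(\sigma))$, and its coplay keeps the first $m$ coordinates. By Lemma 9, the second factor is a zero-player game with play $\ell_d$ and coplay $\nabla H_d$. So (2) gives $\mathbf P$ and $\mathbf C$.

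Only the vertices impose best response conditions. By the rule for composites in §3, the first factor has continuation

$$(x,v)\mapsto(\nabla H_d)\big(x,v,\kappa(\ell_d(x,v))\big).$$

By the rule for tensors, vertex $i$ sees the $v_i$-component of this, with $x$ and the other moves $v_j=f(\sigma_j)$ held fixed. Substituting into (5) gives the stated condition. ∎

*Proof of Corollary 11.* With no ports, the function to be maximised is $s\mapsto g\big(s,\sum_je_{ij}v_j\big)$, where $v=f(\sigma[i\mapsto s])$. This is $s\mapsto u_i(\sigma[i\mapsto s])$. ∎

## 6 Examples

**Example 13** (Majority game on a path). The path with three vertices is

$$\mathsf{vert}^{\otimes3};(1\otimes\mathsf{copy}\otimes1);(\mathsf{cup}\otimes\mathsf{cup}).$$

Its wiring has total $v_1v_2+v_2v_3$, with gradient $(v_2,\ v_1+v_3,\ v_2)$. In Example 2, the middle player therefore receives the tally of the two end players, and each end player receives the middle vote. The equilibria are the two unanimous profiles.

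**Example 14** (Weighted networks). Let $K$ be a commutative semiring and $M$ a $K$-semimodule. For each $c\in K$, add a generator $1\to1$ with output $cx_1$ and total $0$. Send it to the zero-player game with play $cx_1$ and coplay $cr_1$. Its polynomial is $cr_1x_1$, so Lemma 9 holds with the same proof, now for forms over $K$. Hence any equations between wirings with equal outputs and totals are respected. Taking $K=\mathbb R_{\ge0}$ extends the functor to networks with nonnegative real edge weights.

## 7 Conclusions

The game of a wiring is determined by the polynomials that it computes, and the equations of open graphs do not change those polynomials. This proves that monoid network games are functors, and differentiating the same polynomials describes the game on every open graph.

The argument uses the fact that edges are undirected, since the monomial $v_iv_j$ informs both of its ends. Directed graphs, proposed in [5] as future work, would need a different invariant.

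## A Proofs for Section 4

Here, and only here, we use the standard presentation of matrices over $\mathbb N$ [8, 12]. It says that every tuple $\ell$ of linear forms is the output of a cup-free wiring, and that any two such wirings are equal modulo E1–E10. Write $[\ell]$ for the resulting arrow of $\mathbf{Graph}$.

*Proof of Theorem 8.* Fix input variables $x=(x_1,\dots,x_m)$. For $\alpha\colon m\to0$ and $\beta\colon m\to n$, put

$$\alpha\bullet\beta=[x,x];(\alpha\otimes\beta).$$

The arrow $[x,x]$ is a cocommutative comultiplication with counit $[\,]\colon m\to0$. So $\bullet$ makes the arrows $m\to0$ a commutative monoid with unit $[\,]$, acting on the arrows $m\to n$. Interchange and the equality $[\ell,\ell']=[x,x];([\ell]\otimes[\ell'])$ give, whenever the types match,

$$(\alpha\bullet\beta);\gamma=\alpha\bullet(\beta;\gamma),\qquad [\ell,\ell'];(\alpha\otimes\beta)=([\ell];\alpha)\bullet([\ell'];\beta). \tag{6}$$

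For linear forms $a,b$, put $\langle a,b\rangle=[a,b];\mathsf{cup}$. Precomposing E11, E12 and E13 with $[a,b]$, $[a,b,c]$ and $[a]$ gives

$$\langle b,a\rangle=\langle a,b\rangle,\qquad\langle a+b,c\rangle=\langle a,c\rangle\bullet\langle b,c\rangle,\qquad\langle0,a\rangle=[\,].$$

Quadratic forms are the free commutative monoid on the monomials $x_ix_j$ with $i\le j$. Hence $x_ix_j\mapsto\langle x_i,x_j\rangle$ extends to a monoid homomorphism $q\mapsto\widehat q$. The three identities show that $\widehat{ab}=\langle a,b\rangle$ for all linear forms $a,b$.

Put $W(\ell,q)=\widehat q\bullet[\ell]$. By Definition 5, $\theta(W(\ell,q))=(0,\ell,q)$. We claim that every wiring $d$ equals $W(\ell_d,q_d)$ in $\mathbf{Graph}$. By the laws of props, $d$ is a composite of layers, each either cup-free or of the form $\mathsf{cup}\otimes1_n$. The identity is $W(x,0)$, and (6) gives

$$W(\ell,q);[\ell']=W(\ell'(\ell),q),\qquad W((a,b,\ell),q);(\mathsf{cup}\otimes1_n)=W(\ell,q+ab).$$

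So $d$ equals some $W(\ell,q)$, and applying $\theta$ shows that $(\ell,q)=(\ell_d,q_d)$. This proves the claim.

Now $\theta$ sends $(1_m\otimes\mathsf{vert}^{\otimes k});d$ to $(k,\ell_d,q_d)$. Every pair $(\ell,q)$ occurs, so $\theta$ is full.

Suppose two arrows have the same image, and factor them as in Lemma 7, with wirings $d$ and $d'$. They have the same $k$, and their forms differ by a permutation of the vertex variables. By the claim, $d'=(1_m\otimes\pi);d$ for a permutation $\pi$ of $k$ wires. Naturality of the symmetry gives $\mathsf{vert}^{\otimes k};\pi=\mathsf{vert}^{\otimes k}$, so the two arrows are equal. Thus $\theta$ is also faithful. ∎

Finally, $\mathbf Q$ is the prop of matrix tuples in [5], written in the coordinates (4). Indeed, substitute $B^Tx+D^Tv$ for the inputs of a second triple, as in (3). The new outputs have coefficient blocks $BB'$, $DB'$ and $D'$. The total gains the blocks $BA'B^T$, $B(A'+A'^T)D^T$, $DA'D^T$, $BC'$, $DC'$ and $E'$. This is the composition formula of [5, Appendix A], and in both props the tensor is the direct sum.
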